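\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\des}{\mathscr{D}}
\newcommand{\asc}{\mathscr{A}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Stabilization and transversality without induction]{Equivariant Morse-Bott stabilization and transversality without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
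Let a compact Lie group $G$ act on a closed manifold. We give short proofs of the two main theorems of Bao-Huq-Ning: stable $G$-Morse-Bott functions are $C^1$-dense among invariant functions, and such a function is Morse-Bott-Smale for a generic invariant $C^k$ metric, for every $k\geq 1$. The first follows by adding a $C^1$-small function that is strongly convex in the relevant directions at every point. The second follows from Sard's theorem for one map into Euclidean space. Neither proof uses induction, orbit-type strata, the Morse lemma or Fredholm theory.
\end{abstract}

\maketitle

\section{Introduction}

Morse theory for compact Lie group actions goes back to Wasserman \cite{Wa}. Austin-Braam \cite{AB} computed Borel equivariant cohomology from the gradient flow of an invariant function, under transversality and orientability hypotheses that symmetry can obstruct. Bao-Huq-Ning \cite{BHN}, extending work of Bao-Lawson \cite{BL} on finite groups, removed the obstruction by passing to \emph{stable} functions. Their proofs have to overcome two difficulties.

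\begin{enumerate}
\item[(D1)] A dimple stabilizes one critical orbit, but it creates new critical orbits, which must be stabilized in turn. This leads to an induction.
\item[(D2)] Invariant perturbations move a flow line only within its orbit-type stratum. In \cite{BHN}, transversality is therefore obtained by Fredholm theory on the possibly non-compact quotient of a stratum. It is then lifted to the stratum, extended to the manifold, and upgraded from critical orbits to critical points.
\end{enumerate}

\medskip
\noindent\textbf{Key observation.}
Stability is positivity of the Hessian on a subspace $N_x''$ that is defined at every point $x$, critical or not. The differential of any invariant function vanishes on $N_x''$. As a result, a radial dimple is convex along $N''$ \emph{everywhere}, even where it is cut off. Dimples never undo one another, so we may cover the manifold with them at once, without locating any critical point. This removes (D1).

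For (D2), stability says that the coordinates normal to an ascending manifold are invariant functions. Translation in these coordinates is equivariant, so Smale's original argument \cite{Sm} can be run in the manifold itself.

\subsection{Main results}
Throughout, a compact Lie group $G$ acts smoothly on a closed manifold $M$. For $x\in M$, the stabilizer $\stab(x)$ acts on $N_x=T_xM/T_x(G\cdot x)$. Let $N_x''\subseteq N_x$ be the subspace of vectors whose average over $\stab(x)$ is zero.

\begin{definition}[Stable $G$-Morse-Bott functions]
An invariant $C^2$ function $f$ is \emph{$G$-Morse-Bott} if $\Hess_f(p)$ is non-degenerate on $N_p$ for every critical point $p$. It is \emph{stable} if, in addition, $\Hess_f(p)$ is positive definite on $N_p''$ for every such $p$.
\end{definition}

Non-degenerate critical orbits are isolated, so $\crit(f)$ is then a finite union of orbits. Like the earlier proofs, ours uses the following classical fact.

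\begin{theorem}[{\cite[Lemma 4.8]{Wa}}]\label{thm:wasserman}
Every $f\in C^\infty(M)^G$ is a $C^2$-limit of smooth $G$-Morse-Bott functions.
\end{theorem}

This provides non-degeneracy only. It cannot provide stability, since an unstable non-degenerate critical orbit survives $C^2$-small perturbations.

\begin{theorem}[{\cite{May}, \cite[Theorem 1.6]{BHN}}]\label{thm:stabilization}
For every $f\in C^\infty(M)^G$ and $\varepsilon>0$, there is a smooth stable $G$-Morse-Bott function $f'$ with $\|f'-f\|_{C^1}<\varepsilon$.
\end{theorem}

The result was first obtained by Mayer, who called these functions \emph{special}. Remark~\ref{rem:comparison1} compares the proofs.

Given a metric $g$, write $\des_g(p)$ for the descending manifold of a critical point $p$ under the negative gradient flow of $f$. Write $\asc_g(S)$ for the ascending manifold of a critical submanifold $S$.

\begin{definition}[Morse-Bott-Smale]
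The pair $(f,g)$ is \emph{Morse-Bott-Smale} if $\des_g(p)\pitchfork\asc_g(S)$ for every critical point $p$ and every component $S$ of $\crit(f)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.8]{BHN}}]\label{thm:generic}
Let $1\leq k\leq\infty$, and let $f$ be a stable $G$-Morse-Bott function of class $C^{k+1}$. In the space $\GG$ of invariant $C^k$ metrics, those $g$ for which $(f,g)$ is Morse-Bott-Smale form a residual, hence dense, subset.
\end{theorem}

Besides Theorem~\ref{thm:wasserman}, we use only the slice theorem, the stable manifold theorem and elementary differential topology. Sections~\ref{sec:stabilization} and~\ref{sec:genericity} prove the two theorems and are independent of each other. Section~\ref{sec:example} gives an example.

\section{Stabilization}\label{sec:stabilization}

Fix a smooth invariant metric, with norm $|\cdot|$, distance $d$ and covariant Hessian $\nabla^2$. Identify $N_x$ with $T_x(G\cdot x)^\perp$. For an orbit $O$, put $u_O=d(\cdot,O)^2$. Call $O$ \emph{$r$-good} if, at all points $x$ with $d(x,O)<3r$, the function $u_O$ is smooth and
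\[
\nabla^2u_O(v,v)\geq|v|^2\qquad\text{for all }v\in N_x .
\]

\begin{lemma}\label{lem:good}
Each orbit is $r$-good for all sufficiently small $r>0$.
\end{lemma}

\begin{proof}
The function $u_O$ is smooth on a tubular neighborhood of $O$, and $\nabla^2u_O(v,v)=2|v|^2$ for $x\in O$ and $v\in N_x$. The unit vectors in $\bigcup_{x\in M}N_x$ form a compact set, because they are the unit vectors orthogonal to all fundamental vector fields of the action. By continuity, $\nabla^2u_O(v,v)>1$ for all such vectors based close enough to $O$.
\end{proof}

\begin{construction}[Dimples]
Fix a smooth non-decreasing function $\Phi:\R\to\R$ with $\Phi'=1$ on $[0,1]$ and $\Phi=0$ on $[4,\infty)$. For $r\leq 1$ and an $r$-good orbit $O$, set
\[
h_{O,r}=r^2\,\Phi(u_O/r^2).
\]
This is a smooth invariant function with the following properties.
\begin{enumerate}
\item[(a)] It vanishes where $d(\cdot,O)\geq 2r$, and $\|h_{O,r}\|_{C^1}\leq C_1r$, where $C_1$ depends only on $\Phi$.
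\item[(b)] For all $x\in M$ and $v\in N_x''$ we have $\nabla^2h_{O,r}(v,v)\geq 0$. If $d(x,O)<r$, then $\nabla^2h_{O,r}(v,v)\geq|v|^2$.
\end{enumerate}
Property (a) holds because $|du_O|\leq 2d(\cdot,O)$. For (b), the covector $du_O(x)$ is $\stab(x)$-invariant, so it takes the same value on $v$ as on the average of $v$. Hence $du_O(v)=0$. The term involving $\Phi''$ drops out of the chain rule, leaving
\[
\nabla^2h_{O,r}(v,v)=\Phi'(u_O/r^2)\,\nabla^2u_O(v,v).
\]
\end{construction}

\begin{lemma}\label{lem:convex}
For every $\delta>0$ there is $\psi\in C^\infty(M)^G$ with $\|\psi\|_{C^1}<\delta$ and
\[
\nabla^2\psi(v,v)\geq|v|^2\qquad\text{for all }x\in M,\ v\in N_x''.
\]
\end{lemma}

\begin{proof}
For $r\leq1$, choose a maximal family $P_r$ of $r$-good orbits at mutual distance at least $r$. It is finite because $M$ is compact. Put
\[
\psi_r=\sum_{O\in P_r}h_{O,r},\qquad W_r=\bigcup_{O\in P_r}\{x\mid d(x,O)<r\}.
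\]
By comparing volumes, a ball of radius $2r$ contains at most $C_2$ points at mutual distance at least $r$, where $C_2$ depends only on the Riemannian manifold $M$. Such a ball therefore meets at most $C_2$ members of $P_r$, and (a) gives $\|\psi_r\|_{C^1}\leq C_1C_2r$.

Choose $i\geq0$ with $C_1C_22^{1-i}<\delta$. By maximality, the invariant open set $W_r$ contains every $r$-good orbit. So by Lemma~\ref{lem:good}, the sets $W_{2^{-j}}$ with $j\geq i$ cover $M$. Finitely many suffice, say those with $i\leq j\leq l$. Then
\[
\psi=\sum_{j=i}^{l}\psi_{2^{-j}}
\]
has $C^1$-norm less than $\delta$. By (b), at each $x$ all of its dimples have non-negative Hessian on $N_x''$, and at least one has Hessian at least $|v|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stabilization}]
Let $c=1+\max_M|\nabla^2f|$, and take $\psi$ from Lemma~\ref{lem:convex} with $\delta=\varepsilon/c$. Then $\|c\psi\|_{C^1}<\varepsilon$, and $\nabla^2(f+c\psi)(v,v)\geq|v|^2$ on every $N_x''$. By Theorem~\ref{thm:wasserman}, there is a smooth $G$-Morse-Bott function $f'$ so $C^2$-close to $f+c\psi$ that $\|f'-f\|_{C^1}<\varepsilon$ and $\nabla^2f'(v,v)\geq\frac12|v|^2$ on every $N_x''$. At a critical point $\nabla^2f'=\Hess_{f'}$, so $f'$ is stable.
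\end{proof}

\begin{remark}\label{rem:comparison1}
The idea of stabilizing by a dimple comes from \cite{May,BL}. In \cite{BHN}, following \cite{BL}, the dimple is made in an equivariant Morse chart. The new critical set is then computed, and a stable function on it is supplied by induction on dimension. Mayer instead treats the new critical set with Theorem~\ref{thm:wasserman} and cutoffs; see \cite[Remark 2.7]{BHN}. For cyclic groups, Hein-Hryniewicz-Macarini \cite{HHM} use distance functions and covering lemmas within an induction over strata. Separated families at dyadic scales are a standard covering device. The new ingredient here is the use of (b), which makes Lemma~\ref{lem:convex} independent of $f$.

The perturbation can also be localized, as in \cite{BL,BHN}. Let $\chi$ be a fixed invariant cutoff equal to $1$ near $\crit(f)$. For small $\varepsilon$, all critical points of $f+\chi\cdot(f'-f)$ lie in the interior of $\{\chi=1\}$, so this function is also stable $G$-Morse-Bott.
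\end{remark}

\section{Genericity of Morse-Bott-Smale metrics}\label{sec:genericity}

Let $f$ and $k$ be as in Theorem~\ref{thm:generic}. The space $\GG$ is open in a Banach space (a Fr\'echet space if $k=\infty$), so it is a Baire space. For $g\in\GG$, the vector field $X=-\grad_gf$ and its flow $\varphi(x,t)=\varphi_t(x)$ are equivariant and of class $C^k$.

Fix $\eta>0$ such that distinct critical values differ by more than $3\eta$. For a critical point $p$ and a critical orbit $S$, put
\[
L_g(p)=\des_g(p)\cap\{f=f(p)-\eta\},\qquad A_g(S)=\asc_g(S)\cap\{f\leq f(S)+\eta\}.
\]
At $q\in S$, split $T_qM=T_qS\oplus N_q^+\oplus N_q^-$ by the sign of the eigenvalues of $\Hess_f(q)$ with respect to $g$.

\subsection{Gradient flows}
Stability plays no role in this subsection. We use the stable manifold theorem in the following form.

\begin{theorem}[Stable manifold theorem]\label{thm:smt}
For $q\in S$, the sets $\des_g(q)$ and $\asc_g(S)$ are $C^k$ submanifolds of $M$, with tangent spaces $N_q^-$ and $T_qS\oplus N_q^+$ at $q$. Moreover, $L_g(q)$ is a closed manifold, $A_g(S)$ is a compact manifold with boundary, and both vary continuously with $g$ in the $C^1$ topology.
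\end{theorem}

Near $S$ this is \cite[Theorem 4.1]{HPS}, applied to the normally hyperbolic manifold $S$ of zeros of $X$. The statements about $L_g$ and $A_g$ follow by flowing for a bounded time, since no other critical level intervenes.

The next lemma lets us perturb a map instead of a metric. It is a $C^k$ version of the classical device of changing a flow in the collar of a level set \cite{Sm}, \cite[\S4]{Mi}.

\begin{lemma}\label{lem:realize}
Let $g\in\GG$ and $n\geq1$. Let $\Sigma=f^{-1}(a)$, where $[a-\eta,a]$ contains no critical value. For every equivariant $C^k$ map $F:\Sigma\to M$ close enough to $\varphi_n|_\Sigma$, there is $g'\in\GG$, equal to $g$ outside $\{a-\eta<f<a\}$, whose negative gradient flow satisfies $\varphi'_n|_\Sigma=F$. Moreover, $g'\to g$ as $F\to\varphi_n|_\Sigma$ in $C^k$.
\end{lemma}

\begin{proof}
The flow embeds $\Sigma\times\R$ as an open subset of $M$. Choose $0<\tau<\frac15$ such that $Q=\varphi(\Sigma\times[\tau,4\tau])$ lies in $\{a-\eta<f<a\}$. Choose a smooth $\beta:\R\to[0,1]$ equal to $0$ for $t\leq2\tau$ and to $1$ for $t\geq3\tau$. Using an auxiliary smooth invariant metric, define an equivariant map $\Psi:\Sigma\times[0,5\tau]\to M$ by letting $\Psi(z,t)$ be the point at fraction $\beta(t)$ along the short geodesic
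\[
\text{from}\quad\varphi_t(z)\quad\text{to}\quad\varphi_{t-n}(F(z)).
\]

Both $\Psi$ and $\partial_t\Psi$ are smooth functions of $t$, of these two points, and of the values of $X$ at them. Hence both are $C^k$, and they converge in $C^k$ to $\varphi$ and $X\circ\varphi$ as $F\to\varphi_n|_\Sigma$. In particular, for $F$ close enough, $\Psi$ is an embedding and maps $\Sigma\times[2\tau,3\tau]$ into $Q$. The difference $\partial_t\Psi-X\circ\Psi$ vanishes for $t\notin[2\tau,3\tau]$. Therefore
\[
X'=X+(\partial_t\Psi-X\circ\Psi)\circ\Psi^{-1},
\]
with the second term extended by zero, is an invariant $C^k$ vector field. It equals $X$ outside $Q$ and tends to $X$ in $C^k$.

The curve $\Psi(z,\cdot)$ is the trajectory of $X'$ starting at $z$. Its endpoint $\varphi_{5\tau-n}(F(z))$ lies in $\varphi(\Sigma\times(4\tau,\infty))$, a forward-invariant set on which $X'=X$. So this trajectory reaches $F(z)$ at time $n$.

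Finally, define $g'$ through its dual metric. Put $g'=g$ outside $Q$, and on $M\setminus\crit(f)$ put
\[
(g')^{-1}=g^{-1}+\frac{X\otimes X}{df(X)}-\frac{X'\otimes X'}{df(X')}.
\]
The two definitions agree where both apply, and the denominators are bounded away from zero on $Q$. So this tensor is invariant, is $C^k$, and tends to $g^{-1}$. In particular it is positive definite. It sends $df$ to $-X+X-X'=-X'$, which means $X'=-\grad_{g'}f$.
\end{proof}

\subsection{Stable functions}
Stability is used only in the following lemma.

\begin{lemma}\label{lem:coordinates}
Let $g\in\GG$, let $S$ be a critical orbit of index $m$, and let $p$ be a critical point.
\begin{enumerate}
\item There are an invariant open neighborhood $U$ of $A_g(S)$, a $G$-manifold $B$, and an equivariant open $C^k$ embedding $(b,y):U\to B\times\R^m$, with $G$ acting trivially on $\R^m$, such that $\asc_g(S)\cap U=y^{-1}(0)$.
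\item There are an invariant open neighborhood $V$ of $L_g(p)$ and a $C^k$ retraction $\rho:V\to L_g(p)$ that is constant on orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be any critical point and $H=\stab(q)$. If $v\in N_q^-$ has $H$-average $\bar v$, then $v-\bar v$ lies in $N_q^-$ and has average zero. By stability, $v=\bar v$. Thus $H$ acts trivially on $N_q^-$. The slice theorem identifies a neighborhood of $G\cdot q$ with a neighborhood of the zero section in
\[
G\times_H(N_q^+\oplus N_q^-)=B\times N_q^-,\qquad B=G\times_HN_q^+ .
\]
Let $b$ and $y_0$ be the two projections. The map $y_0$ is $G$-invariant.

(1) Take $q\in S$. By Theorem~\ref{thm:smt}, near $S$ the manifold $\asc_g(S)$ is a $C^k$ graph $y_0=\alpha(b)$. The function $\alpha$ is invariant because $\asc_g(S)$ is. So $(b,\,y_0-\alpha(b))$ has the required properties on a neighborhood of $S$. Precompose it with $\varphi_T$, where $T$ is so large that $\varphi_T(A_g(S))$ lies in this neighborhood.

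(2) Take $q=p$. By Theorem~\ref{thm:smt}, $y_0$ restricts to a chart on a neighborhood $D$ of $p$ in $\des_g(p)$. Choose $T$ with $\varphi_{-T}(L_g(p))\subseteq D$. Let $\pi:\des_g(p)\setminus\{p\}\to L_g(p)$ be the projection along flow lines. Take $\rho=\pi\circ(y_0|_D)^{-1}\circ y_0\circ\varphi_{-T}$, and let $V$ be its domain of definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We reduce to a density statement, apply Sard's theorem, and then realize the result by a metric.

\medskip
\noindent\textbf{Step 1.}
By equivariance, it suffices to have $\des_g(p)\pitchfork\asc_g(S)$ for every critical orbit $S$ and for one point $p$ of each critical orbit. There are finitely many such pairs, so we fix one. If $f(p)\leq f(S)$, then either the intersection is empty, or $p\in S$ and it is the single transverse point $p$. So assume $f(p)>f(S)$.

For an integer $n\geq1$, let $\GG_n$ be the set of $g\in\GG$ such that $\varphi_n:L_g(p)\to M$ is transverse to $\asc_g(S)$ at every point that it maps into $A_g(S)$. This set is open, by the compactness and continuity in Theorem~\ref{thm:smt}. Each flow line from $p$ to $S$ crosses $L_g(p)$ and eventually stays in $A_g(S)$, and the flow preserves transversality. Hence $\des_g(p)\pitchfork\asc_g(S)$ for all $g\in\bigcap_n\GG_n$. It remains to show that each $\GG_n$ is dense.

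\medskip
\noindent\textbf{Step 2.}
Fix $g$ and $n$. Write $L=L_g(p)$, $A=A_g(S)$ and $\Sigma=\{f=f(p)-\eta\}$, and take $U,b,y,V,\rho$ from Lemma~\ref{lem:coordinates}. The compact set $K=L\cap\varphi_{-n}(A)$ lies in the invariant open subset
\[
\Sigma'=\Sigma\cap V\cap\varphi_{-n}(U)
\]
of $\Sigma$. Choose an invariant cutoff $\chi$ on $\Sigma$, compactly supported in $\Sigma'$ and equal to $1$ on an open neighborhood $W$ of $K$. Extending by zero, we obtain a $C^k$ map
\[
w=\chi\cdot(y\circ\varphi_n):L\to\R^m .
\]

There are arbitrarily $C^k$-small maps $e:L\to\R^m$ such that $0$ is a regular value of $w+e$. Indeed, the closed $C^k$ manifold $L$ has a compatible smooth structure, and smooth maps are dense in $C^k(L,\R^m)$ \cite[Chapter 2]{Hi}. Approximate $w$ by a smooth map, and subtract a small regular value, which exists by Sard's theorem.

\medskip
\noindent\textbf{Step 3.}
For such an $e$, define $F:\Sigma\to M$ by $F=\varphi_n$ outside $\Sigma'$, and on $\Sigma'$ by
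\[
b\circ F=b\circ\varphi_n,\qquad y\circ F=y\circ\varphi_n+\chi\cdot(e\circ\rho).
\]
For small $e$ this is a well-defined $C^k$ map, and $F\to\varphi_n|_\Sigma$ as $e\to0$. It is equivariant because $y$, $\chi$ and $\rho$ are constant on orbits.

On $L\cap W$ we have $y\circ F=w+e$, so $F|_L$ is transverse to $\asc_g(S)$ there. The compact set $\varphi_n(L\setminus W)$ misses $A$, and so does $F(L\setminus W)$ for small $e$. Thus $F|_L$ is transverse to $\asc_g(S)$ at every point that it maps into $A$.

Lemma~\ref{lem:realize} gives $g'\in\GG$ with $\varphi'_n|_\Sigma=F$. The metric changes only in $\{f(p)-2\eta<f<f(p)-\eta\}$, which lies below $L$ and above $A$. So $L_{g'}(p)=L$, $A_{g'}(S)=A$, and the ascending manifold is unchanged near $A$. Therefore $g'\in\GG_n$, and $g'\to g$ as $e\to0$.
\end{proof}

\begin{remark}
Translating by a regular value and realizing the translation in a collar is Smale's method \cite{Sm}. Field \cite{Fi} proved an equivariant Kupka-Smale theorem. Major \cite{Maj} applied Smale's method to arbitrary $G$-Morse-Bott functions, by induction over orbit types, and obtained transversality within each stratum. That stability yields transversality in $M$ itself was shown in \cite[Lemma 7.5]{BL} and in \cite{BHN}. Lemma~\ref{lem:coordinates}(1) puts their observation in a form that makes the strata unnecessary.

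If $k\geq\dim M$, Sard's theorem applies directly to $w$. Then $e$ can be constant and $\rho$ is not needed. The retraction serves only for small $k$, where the differentiability hypotheses of the Sard and Sard-Smale theorems can fail.
\end{remark}

\begin{remark}
The other inputs for the cochain complexes of \cite[Section 4]{BHN} follow at once. The negative normal bundle of a critical orbit is $G\times_HN_q^-=G/H\times N_q^-$, which is trivial. For a Morse-Bott-Smale pair, $\des_g(p)\cap\asc_g(S)$ has dimension $\ind(p)-\ind(S)$, so the index drops along every non-constant flow line.
\end{remark}

\section{Example}\label{sec:example}

\begin{example}[$S^2$ with two reflections]
Let $G=\ZZ_2\times\ZZ_2$ act on the round sphere by changing the signs of the first two coordinates, and let $f$ be the height function. The space $N_x''$ is the tangent plane at a pole, the normal line at any other point of the two mirror circles, and zero elsewhere. The north pole is unstable.

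Adding a large multiple of a dimple at the north pole turns it into a local minimum surrounded by a circle of critical points. At the four points where this circle meets the mirrors, $N_x''$ is tangent to the circle, and the Hessian vanishes on it. A small perturbation can therefore create unstable critical points there. This is the difficulty (D1). The function $\psi$ of Lemma~\ref{lem:convex} has dimples all along both mirrors. Hence $f+c\psi$ is strictly convex across the mirrors at every point, wherever its critical points fall.
\end{example}

\end{document}
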